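\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Glag}{\Omega^{\mathrm{lag}}}
\newcommand{\Gemb}{\Omega^{\mathrm{emb}}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Cobordism groups of embedded Lagrangians}
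\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rathel-Fournier identified the cobordism group of oriented Lagrangian immersions in a symplectic $2n$-manifold with a homotopy group of a Thom spectrum. We prove that for $n\geq 3$ the same group classifies embedded Lagrangians up to embedded cobordism, and that this fails for $n=1,2$. The theorem extends to spin, graded and framed Lagrangians. We give a necessary and sufficient condition on an additional structure for it to hold in all open subsets of the manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$. Arnold \cite{Arn} introduced the group $\Glag(M)$ of closed oriented immersed Lagrangians modulo oriented immersed Lagrangian cobordism. For exact $M$, Eliashberg \cite{Eli} expressed it through a Thom spectrum, and Audin \cite{Aud} studied its structure. Rathel-Fournier \cite[Theorem 1.1]{RF} removed the exactness assumption. He constructed a stable vector bundle $\gamma^\omega$ and an isomorphism
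\begin{equation}\label{eq:RF}
\Glag(M)\cong \pi_n\Th(-\gamma^\omega).
\end{equation}

We ask whether the Lagrangians and the cobordisms in \eqref{eq:RF} can be taken to be embedded. Double points can be removed by Lagrangian surgery \cite{LS,Pol1}, and Chekanov \cite{Che1} observed that this settles the unoriented question; see also \cite{BC}. But surgery does not respect further structure. In even dimensions it preserves orientability for only one of the two signs of a double point. Since one of $n$ and $n+1$ is even, it fails in the oriented theory either for the Lagrangians or for the cobordisms. It preserves a grading only at double points of degree $1$. The difficulty this causes for Maslov zero immersions was pointed out by Haskins and Pacini \cite[Section A.2]{HP}.

The closest earlier result is due to Ekholm, Eliashberg, Murphy and Smith \cite{EEMS}. In simply connected manifolds they remove almost all double points by a regular homotopy. Their construction leaves a double point of degree $2$, which has the wrong sign in even dimensions; see \cite{LSh}. In dimension $3$ this point admits a graded surgery, and they obtain a Maslov zero $S^1\times S^2$ in $\C^3$.

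We show that, in dimension at least $3$, every double point can be removed locally while keeping both the structure and the cobordism class.

\subsection{Main result}

Let $\cL^\omega M\to M$ be the unoriented version of the classifying space of \cite{RF}, recalled in Section \ref{sec:structures}. Its fiber is $\cT=U/O\times K(\R,1)$. The two summands of $\pi_1\cT=\Z\oplus\R$ record the Maslov index and the area. Each Lagrangian immersion $L\to M$ has a canonical lift to $\cL^\omega M$.

\begin{definition}
A \emph{structure} is a fibration $\theta:B\to\cL^\omega M$ such that the fiber $F$ of $B\to M$ is nonempty and path-connected. Its \emph{period group} $G_\theta\subset\Z\oplus\R$ is the image of $\pi_1F\to\pi_1\cT$. A \emph{$\theta$-Lagrangian} is an immersed Lagrangian together with a vertical homotopy class of lifts to $B$ of its canonical map.
\end{definition}

Let $\gamma^\theta$ be the pullback to $B$ of the tautological stable bundle. A closed $\theta$-Lagrangian has a class in $\pi_n\Th(-\gamma^\theta)$. Let $\Gemb_\theta(M)$ be the abelian group generated by closed embedded $\theta$-Lagrangians, with the relations given by embedded $\theta$-cobordisms (Definition \ref{def:cob}).

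\begin{theorem}\label{thm:main}
Let $\theta$ be a structure on a connected symplectic $2n$-manifold $M$.
\begin{enumerate}
\item[(i)] If $G_\theta$ is not discrete and $n\geq3$, then every element of $\pi_n\Th(-\gamma^\theta)$ is the class of a connected closed embedded $\theta$-Lagrangian.
\item[(ii)] If $G_\theta$ is not discrete and $n\geq2$, then two finite families of closed embedded $\theta$-Lagrangians are joined by an embedded $\theta$-cobordism if and only if their total classes agree.
\item[(iii)] If $G_\theta$ is discrete, then there is a connected open set $W\subset M$ which contains no nonempty closed embedded $\theta$-Lagrangian, although $\pi_n\Th(-\gamma^\theta|_W)\neq0$.
\end{enumerate}
In particular, for $n\geq 3$ the map
\[
\Gemb_\theta(W)\longrightarrow\pi_n\Th(-\gamma^\theta|_W)
\]
is an isomorphism for all connected open $W\subset M$ if and only if $G_\theta$ is not discrete.
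\end{theorem}

A structure pulled back from the Lagrangian Grassmannian has $G_\theta\supset 0\oplus\R$. Orientations, spin structures, and gradings by $\Z$ or $\Z/N$ are of this kind. The structure describing exact Lagrangians has $G_\theta=\Z\oplus0$ and falls under (iii). For orientations we omit $\theta$ from the notation. In that case $\gamma^\theta$ is the bundle $\gamma^\omega$ of \eqref{eq:RF}.

\begin{corollary}
For every connected symplectic manifold of dimension $2n\geq6$,
\[
\Gemb(M)\cong\Glag(M)\cong\pi_n\Th(-\gamma^\omega).
\]
\end{corollary}

Parts (i) and (ii) apply to families with one member. The corollary therefore also describes the set of embedded oriented Lagrangians modulo two-ended embedded cobordism.

\subsection{Computations}

A \emph{framing} of a Lagrangian in $\C^n$ is a null-homotopy of its stable Gauss map to $U/O$. Write $\pi^s_n$ for the $n$-th stable stem.

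\begin{corollary}\label{cor:framed}
For $n\geq3$, the cobordism group of framed embedded Lagrangians in $\C^n$ is $\pi_n^s\oplus\bigwedge^n_\Q\R$.
\end{corollary}

The dimension bounds in Theorem \ref{thm:main} are sharp, already for orientations. For a symplectic $4$-manifold, let $A(M)\subset H_2(M;\Z)$ be the common kernel of $c_1$ and $\omega$. Let $A^{\mathrm{emb}}(M)$ be the subgroup generated by closed embedded oriented Lagrangians.

\begin{theorem}\label{thm:low}
\begin{enumerate}
\item[(i)] For $n=2$ there is an exact sequence
\[
0\to\Gemb(M)\to\Glag(M)\to A(M)/A^{\mathrm{emb}}(M)\to0.
\]
The last group is $\Z$ for the monotone one-point blow-up of $\C P^2$.
\item[(ii)] For $M=\C$, the map $\Gemb(M)\to\Glag(M)$ is not injective.
\end{enumerate}
\end{theorem}

We do not determine $A^{\mathrm{emb}}(M)$ in general, nor $\Gemb(M)$ for general surfaces.

\subsection{Outline of the proof and organization of the paper}

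Section \ref{sec:prelim} contains the definitions and the two h-principles that we quote. Section \ref{sec:imm} adapts the argument of \cite{RF} to structures and to manifolds with boundary.

The main new step is in Section \ref{sec:model}. For two transverse Lagrangian planes with arbitrary framings, we construct an embedded replacement which is framed, has cyclic periods, and is framed bordant to the planes. We start from the three-dimensional surgery of \cite{EEMS}, which gives a non-exact filling of a loose Legendrian. We multiply it by a sphere, and then apply the h-principle of Eliashberg and Murphy \cite{EM} outside the product.

Section \ref{sec:proof} shows that this one model serves for every structure with non-discrete period group, and proves Theorem \ref{thm:main}. The computations are in Section \ref{sec:comp}.

\section{Preliminaries}\label{sec:prelim}

We give $\C^m=T^*\R^m$ the form $\sum dx_j\wedge dy_j$ and the primitive $\lambda_0=\frac12\sum(x_jdy_j-y_jdx_j)$. The open ball of radius $r$ is $D(r)$. Cotangent bundles carry the Liouville form $-p\,dq$.

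\subsection{Structures and cobordisms}\label{sec:structures}

Let $\cL M\to M$ be the bundle of unoriented Lagrangian subspaces of $\C^j\oplus TM$, for $j\to\infty$. Let $\gamma$ be its tautological stable bundle. Following \cite[Appendix A]{RF}, let $\cL^\omega M$ be the simplicial set whose $k$-simplices are the pairs $(\ell,c)$ such that
\begin{itemize}
\item $\ell:\Delta^k\to\cL M$ covers a smooth simplex $\sigma$ of $M$;
\item $c$ is a normalized real simplicial $1$-cochain on $\Delta^k$ with $\delta c=\int\sigma^*\omega$.
\end{itemize}
We treat simplicial sets as spaces, and identify a manifold with its smooth singular complex. Then $\cL^\omega M\to\cL M$ is a fibration with fiber $K(\R,1)$.

A Lagrangian immersion $f:L\to M$ has a canonical map $g_f:L\to\cL^\omega M$, given by its tangent planes and $c=0$. Moreover, $g_f^*\gamma$ is stably $TL$. A \emph{$\gamma^\theta$-structure} on a manifold $V$ is a map $g:V\to B$ with a stable isomorphism $TV\cong g^*\gamma^\theta$. Every $\theta$-Lagrangian carries one. By the Pontryagin--Thom theorem \cite{Las}, the bordism group of closed $n$-manifolds with $\gamma^\theta$-structure is $\pi_n\Th(-\gamma^\theta)$.

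Suppose that $M$ is open in $\C^m$ and that $\lambda$ is a primitive of $\omega$. The map $c\mapsto\int\lambda-c$ identifies $\cL^\omega M$ with $M\times\cT$. The components of $g_f$ are then $f$, the stable Gauss map, and the cocycle $\int f^*\lambda$. Hence
\begin{equation}\label{eq:periods}
\Big(\mu(\beta),\int_\beta\lambda_0\Big)\in G_\theta
\end{equation}
for every loop $\beta$ on a $\theta$-Lagrangian in a Darboux ball, where $\mu$ is the Maslov class.

Let $x+iy$ be the coordinate on $\C$. The formula $(\ell,c)\mapsto(\ell,c+\int y\,dx)$ defines a map from the classifying space of $\C\times M$ to that of $M$. It is a homotopy equivalence and identifies the fibers $\cT$. So $\theta$ pulls back to a structure on $\C\times M$ with the same period group, which we also call $\theta$.

\begin{definition}\label{def:cob}
Let $L_1,\dots,L_r$ and $L'_1,\dots,L'_s$ be closed embedded $\theta$-Lagrangians, with $r,s\geq0$. An \emph{embedded $\theta$-cobordism} between these families is a compact embedded $\theta$-Lagrangian $V\subset[0,1]\times\R\times M$, with $\partial V=V\cap\{x=0,1\}$, such that:
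\begin{itemize}
\item near $x=0$ it equals $\bigcup_j[0,\eps)\times\{j\}\times L_j$;
\item near $x=1$ it equals $\bigcup_j(1-\eps,1]\times\{j\}\times L_j'$;
\item its structure restricts to the given ones on the boundary.
\end{itemize}
It imposes the relation $\sum[L_j]=\sum[L_j']$ in $\Gemb_\theta(M)$.
\end{definition}

Such a $V$ is a bordism of $\gamma^\theta$-manifolds, so the map in Theorem \ref{thm:main} is well defined.

\subsection{Framings and potentials}\label{sec:framings}

For $a\geq0$, let $F_a\to\cT$ be the product of the path fibration over $U/O$ and the connected covering of $K(\R,1)$ with fundamental group $a\Z$. Thus $F_0$ is contractible, and $F_a\simeq S^1$ for $a>0$.

For a Lagrangian immersion $f:L\to\C^m$, a lift to $F_a$ consists of a framing and a \emph{potential}. The latter is a function $h:L\to\R/a\Z$ with $dh=f^*\lambda_0$. The framing gives a stable trivialization of $TL$. For $a>0$, the potential represents the map $L\to F_a\simeq S^1$. Framings are carried along by Lagrangian regular homotopies.

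\subsection{Two h-principles}

\begin{theorem}[Gromov \cite{Gro2}, Lees \cite{Lee}; see {\cite[Section 2.2]{RF}}]\label{thm:GL}
Let $V$ be a compact manifold of half the dimension of $M$. Let $\varphi:TV\to TM$ be a fiberwise injective bundle map with Lagrangian image, covering $f$. Suppose that $\varphi=df$ near $\partial V$, and that $[f^*\omega]=0$ in $H^2(V,\partial V;\R)$. Then $\varphi$ is homotopic through such bundle maps, relative to a neighborhood of $\partial V$, to the differential of a Lagrangian immersion.
\end{theorem}

A connected Legendrian of dimension $d\geq2$ is \emph{loose} if it has a loose chart \cite{Mur}, \cite[Section 7.7]{CE}. This is a chart in which it is the product of a zigzag arc in a box of $\R^3$ and the zero section in a cube of $T^*\R^{d-1}$, the cube being large compared with the zigzag. A \emph{stabilization} is obtained by pushing the lower sheet of a cusp front through the upper sheet over a disc. Stabilizations are loose; see \cite{Mur} and \cite[Section 2]{EEMS}.

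Let $f$ be an immersion of a connected $m$-manifold in an oriented $2m$-manifold, whose self-intersections are finitely many transverse double points. Let $I(f)$ be their signed count if $m$ is even and the source is orientable. Otherwise let $I(f)$ be their number modulo $2$.

\begin{theorem}[Eliashberg--Murphy {\cite[Theorem 2.3]{EM}}]\label{thm:EM}
Let $(X,d\lambda)$ be a simply connected exact symplectic manifold of dimension $2m\geq6$ with a negative end, on which $\lambda$ is the Liouville form of the negative half of a symplectization. Let $f:L\to X$ be a proper exact Lagrangian immersion of a connected manifold, whose self-intersections are finitely many transverse double points. Assume that:
\begin{itemize}
\item in the negative end, $f$ is the cylinder over a connected loose Legendrian;
\item $I(f)=0$;
\item if $m=3$, then $X\setminus f(L)$ contains arbitrarily large symplectic balls.
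\end{itemize}
Then $f$ is joined to an embedding by a compactly supported regular homotopy through exact Lagrangian immersions.
\end{theorem}

\section{Immersions with structure}\label{sec:imm}

The next proposition is a relative form of the argument in \cite[Sections 3 and 5]{RF}. It needs no assumption on $G_\theta$.

\begin{proposition}\label{prop:realize}
Let $\theta$ be a structure on a symplectic $2m$-manifold $M$. Let $V$ be a compact $m$-manifold with a $\gamma^\theta$-structure which, near $\partial V$, comes from a $\theta$-Lagrangian immersion. Then this structure is homotopic, relative to a neighborhood of $\partial V$, to that of a $\theta$-Lagrangian immersion $V\to M$.
\end{proposition}

\begin{proof}
All homotopies are fixed near $\partial V$. The projection of the structure to $\cL M$ amounts to a Lagrangian bundle map $\R^j\oplus TV\to\C^j\oplus TM$. Since $U(m)\to U(m+j)$ is $2m$-connected, it is homotopic to the stabilization of a Lagrangian bundle map $TV\to TM$ covering a smooth map $f$. The lift to $\cL^\omega M$ gives a cochain which vanishes near $\partial V$ and has coboundary $f^*\omega$. So Theorem \ref{thm:GL} applies and gives a Lagrangian immersion $f_1$.

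Lift these homotopies to $B$. The resulting map $g:V\to\cL^\omega M$ and the canonical map $g_{f_1}$ cover the same map to $\cL M$. They differ by a class in $H^1(V,\partial V;\R)$, and they are vertically homotopic if this class vanishes. Move $f_1$ by a Lagrangian regular homotopy and lift $g$ along it. By Stokes' theorem the difference class changes, up to sign, by the flux. It remains to realize every class as a flux.

The group $H^1(V,\partial V;\R)$ is spanned by the duals of closed cooriented hypersurfaces $S\subset\Int V$. Near $S$, the immersion extends to a symplectic immersion of the product of a neighborhood of $S$ in $T^*S$ and a rectangle in $\C$. In this product, $V$ is $S$ times a horizontal segment. Create many pairs of opposite kinks on the segment. In each pair, shrink one kink and enlarge the other. This is a compactly supported regular homotopy in the rectangle, by which $\int y\,dx$ can be given any value. Its product with $S$ has as flux any prescribed multiple of the dual of $S$. Flux is additive under concatenation, so we are done.
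\end{proof}

By the same reasoning, regular homotopies of zero flux carry $\theta$-structures along. After a small perturbation of this kind, we may assume that the only self-intersections are finitely many transverse double points, provided that the immersion is embedded near $\partial V$.

\section{A local model for double points}\label{sec:model}

Fix $m\geq3$. Let $P=P_0\sqcup P_1$ be the immersed Lagrangian formed by $P_0=\R^m$ and $P_1=i\R^m$. Fix a framing of $P$ that is constant on each plane. Every framing is homotopic to such a one. Since $\lambda_0$ vanishes on $P$, a potential on $P$ is a pair of constants.

Let $L$ be a stably framed $m$-manifold identified with $P$ outside a compact set. Let $h:L\to\R/a\Z$, with $a>0$, be locally constant outside a compact set. Truncate $L$, cap it with the two discs of $-P$, and extend $h$ by constants. This defines a class
\[
e(L,h)\in\Omega^{\mathrm{fr}}_m(S^1)=\pi_m^s\oplus\pi_{m-1}^s .
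\]
Its components are the classes of the capped manifold and of a regular fiber of $h$. It depends on $h$ only through the corresponding class in $H^1(L;\Z)$.

\begin{theorem}\label{thm:model}
There are $R>0$ and a nonempty open interval $J\subset\R$ with the following property. For each $b\in J$ there is a connected, properly embedded, framed Lagrangian $H_b\subset\C^m$ with a potential $h_b:H_b\to\R/\Z$ such that:
\begin{enumerate}
\item[(a)] outside $D(R)$, the framed Lagrangian $H_b$ equals $P$, with $h_b=0$ on $P_0$ and $h_b=b$ on $P_1$;
\item[(b)] $e(H_b,h_b)=0$.
\end{enumerate}
\end{theorem}

\subsection{Changing the self-intersection number}

Let $u$ be a function on a domain in $\R^d$, with $0$ as a regular value. The family $\Phi(x,v)=v^3/3-u(x)v$ generates the exact Lagrangian immersion
\[
Y_u=\{(x,v):v^2=u(x)\}\longrightarrow\C^d,\qquad (x,v)\mapsto(x,-v\,du_x).
\]
Its double points correspond to the critical points of $u$ in $\{u>0\}$. For $u=1-|x|^2$ it is the Whitney sphere.

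As for any generating family \cite{Gir}, the stable Gauss map of $Y_u$ is null-homotopic. To see this, let $\eta$ be the coordinate dual to $v$, and apply $(v,\eta)\mapsto(sv,\eta/s)$ to the graph of $\Hess\Phi$ along $Y_u$. As $s\to0$, this graph tends to $TY_u\oplus i\R$. The graphs of symmetric matrices form a contractible set, which proves the claim.

\begin{lemma}\label{lem:plug}
For each sign there is a connected exact Lagrangian immersion in $\C^m$, equal to $\R^m$ outside an arbitrarily small ball, with $I=\pm1$. Any framing of $\R^m$ can be extended to it from outside the ball so that it is framed bordant to $\R^m$ relative to the outside.
\end{lemma}

\begin{proof}
The symplectomorphism $x_1\mapsto x_1-y_1^2$ takes $Y_{x_1}$ to a linear Lagrangian. Using this and a dilation, it suffices to modify $Y_{x_1}$ in a compact set.

Let $O\subset\{x_1>0\}$ be a ball or a regular neighborhood of a wedge of two circles, so that $\chi(O)=\pm1$. Choose a Morse function $u$ which equals $x_1$ on $\{x_1\leq0\}$ and outside a compact set, has $0$ as a regular value, and satisfies
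\[
\{u\geq0\}=\{x_1\geq0\}\setminus\Int O.
\]
Then $Y_u$ is connected. The total index of $\nabla u$ is $0$ on $\R^m$ and $\chi(O)$ on $O$. Hence $\sum(-1)^{\mathrm{ind}}=-\chi(O)$, where the sum is over the critical points in $\{u>0\}$. The sign of a double point is $(-1)^{\mathrm{ind}}$ times a sign depending only on $m$. So both values of $I$ occur.

Join $x_1$ to $u$ by a generic family $u_s$, constant in $s$ near $s=0,1$ and outside a compact set. Regarded as a function on $[0,1]\times\R^m$, it defines a Lagrangian cobordism from $Y_{x_1}$ to $Y_u$ with null-homotopic Gauss map. The union of its lower end and its trivial outer part is contractible. Any framing of this union therefore extends over the cobordism. Restrict the extension to $Y_u$.
\end{proof}

\subsection{A framed filling of a loose Legendrian}

The following construction is the one behind \cite[Corollary 1.6]{EEMS}. We include the index computation, on which everything depends.

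\begin{lemma}\label{lem:K}
There is a properly embedded framed Lagrangian $\widehat K\subset\C^3$, diffeomorphic to $S^1\times S^2$ minus a point, which outside a compact set is the cone over a loose Legendrian sphere $\Lambda\subset S^5$. For some $a>0$ it has a potential $h_K:\widehat K\to\R/a\Z$ vanishing on the conical end.
\end{lemma}

\begin{proof}
The plane $\R^3$ is the cone over a Legendrian sphere. Near a point of this sphere, choose a contact chart $(\R^5,\ker(dz-p\,dq))$ in which its front is the cusp $z=\pm q_1^{3/2}$. By Legendrian isotopy extension we may change the chart so that the front is $z=\pm\rho(q)$. Here $\rho$ is positive on $\{q_1>0\}$, equals $q_1^{3/2}$ outside a compact subset of $\{q_1>0\}$, and equals $1$ on a disc $\Delta$.

Identify the symplectization of the chart with $T^*(\R_{>0}\times\R^2)$, by sending $(t,q,p,z)$ to the covector $z\,dt+tp\,dq$ at $(t,q)$. The two sheets of the cone become the graphs of $\pm d(t\rho)$.

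Choose a function $\phi\geq0$ supported in $\Delta$ whose only critical point in $\{\phi>0\}$ is a nondegenerate maximum $q^*$, with $\phi(q^*)=1$. Choose a nondecreasing function $\sigma(t)$ which vanishes for $t\leq1$ and equals $3t$ for large $t$. We can arrange that $\sigma'=2$ at exactly one point $t^*$, and that $\sigma''(t^*)>0$. Replace the two sheets by the graphs of $dS_\pm$, where
\[
S_+=t\rho,\qquad S_-=-t\rho+\sigma(t)\phi(q).
\]
This gives a Lagrangian immersion of $\R^3$. For large $t$ it is the cone over a stabilization $\Lambda$. Its double points solve $\sigma'\phi=2$ and $\sigma\,d\phi=0$, so the only one lies over $(t^*,q^*)$. There $\Hess S_+=0$, and $\Hess S_-$ has signs $(+,-,-)$.

The phase of a Lagrangian plane $A\R^3$ is $\arg\det A\in\R/\pi\Z$. On the graph of $dS$ it is $\tr\arctan\Hess S$. At the cusp edge, one eigenvalue of $\Hess S_\pm$ tends to $\pm\infty$ and the others tend to $0$. A continuous real lift of the phase is therefore
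\[
\tr\arctan\Hess S_+\ \text{ on the upper sheet},\qquad
\pi+\tr\arctan\Hess S_-\ \text{ on the lower sheet}.
\]
At the double point, multiply $\Hess S_-$ by a factor tending to $+\infty$. This deforms the two tangent planes, through transverse pairs, to $\R^3$ with phase $0$ and $i\R^3$ with phase $\pi+\frac\pi2-\pi=\frac\pi2$.

In the corresponding Darboux chart, perform surgery with the handle $\{c(s)v:v\in S^2\}$. Here $c$ is a convex curve in the first quadrant, avoiding $0$, which comes in along the positive real axis and leaves along the positive imaginary axis. The phase on the handle is $2\arg c+\arg c'$, and it changes by $\pi-\frac\pi2=\frac\pi2$. Thus the resulting embedded Lagrangian $\widehat K$ has zero Maslov class. In particular it is orientable, so it is a punctured $S^1\times S^2$.

We have $\widehat K\simeq S^1\vee S^2$. The group $\pi_1(U/O)$ is detected by the Maslov class, and $\pi_2(U/O)=\Z/2$ is detected by $w_2$. Both classes vanish on $\widehat K$, so a framing exists. Finally, $H_1(\widehat K)=\Z$, and $\lambda_0$ vanishes on the connected conical end. This gives $h_K$.
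\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

\subsubsection*{Step 1: a filling in dimension $m$}
Let $N$ be a point if $m=3$, and let $N=S^{m-3}$ otherwise. We embed a tubular neighborhood $\cN$ of $N\times0\subset T^*N\times\C^3$ in $\C^m$, by a device from \cite{ALP}. For $m=3$, use the inclusion.

For $m>3$, let $w:N\to\C^{m-3}$ be the Whitney sphere, with a framing. Extend it to a symplectic immersion $\widehat w$ of a neighborhood of $N$ in $T^*N$. The function $v$ on $N$ separates the two preimages of the double point. Let $\psi_s$ be the cotangent lift of the diffeomorphism $(q,x)\mapsto(q,x+sv(q)e_1)$ of $N\times\R^3$. The maps $(\widehat w\times\mathrm{id})\circ\psi_s$, for $0\le s\le1$, are symplectic immersions near $N\times0$. The last of them is injective on $N\times0$, and hence embeds a small $\cN$.

In both cases, translate the image away from $P$ and identify it with $\cN$. Write $(q,p,\zeta)$ for points of $T^*N\times\C^3$, and take $r$ so small that
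\[
\Sigma=\{|p|^2+|\zeta|^2\leq r^2\}\subset\cN .
\]
The Liouville form of $\C^m$ is exact on $N\times0$. So there is a primitive $\lambda=\lambda_0+d\kappa$ on $\C^m$, with $\kappa$ compactly supported in $\cN$, which near $\Sigma$ equals the product Liouville form of $T^*N\times\C^3$. Then $(X,\lambda)$, with $X=\C^m\setminus(N\times0)$, has the negative end $\Sigma\cap X$. Since $N$ has codimension $m+3$, both $X$ and $\C^m\setminus\Sigma$ are $m$-connected.

Rescale $\widehat K$ so that it is conical outside $D(r/2)$. Put $K=\widehat K\cap\overline{D(r)}$ and $Q=N\times K\subset\Sigma$. The above regular homotopy carries the product framing to a framing of $Q$ in $\C^m$. Its underlying stable trivialization of $TQ$ is still a product. The function $h_K$ is a potential for $\lambda$ on $Q$.

The Legendrian $\partial Q=N\times\Lambda$ is loose in $\partial\Sigma$. Indeed, the Liouville flow of $T^*N\times\C^3$ identifies $\partial\Sigma\cap\{\zeta\neq0\}$ with the whole contact product $T^*N\times S^5$. Since $T^*N$ contains $T^*\R^{m-3}$, the product of a loose chart for $\Lambda$ with $T^*N$ contains a loose chart for $N\times\Lambda$. The conformal factor of the chart is absorbed by rescaling $p$.

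\subsubsection*{Step 2: an immersion containing $Q$}
Give $\partial(Q\times[0,1])$ its stable framing as a boundary, and identify $Q$ with $Q\times0$. Form the stably framed connected sum, away from $Q$,
\[
L=P_0\,\#\,\partial(Q\times[0,1])\,\#\,P_1 .
\]
The manifold $L^+=L\setminus\Int Q$ is connected. Let $h^\circ$ be $h_K$ on $Q$ and $0$ on $L^+$. We claim that
\begin{equation}\label{eq:e}
e(L,h^\circ)=0 .
\end{equation}
The first component vanishes because $\partial(Q\times[0,1])$ bounds. The group $H^1(K,\partial K;\Z)$ is generated by the dual of the sphere $S^2$ in the handle. So the second component is a sum of classes of copies of $N\times S^2$ with product framings. These vanish because $S^2$ has a unique stable framing for each orientation, and that framing bounds.

Let $A\subset L^+$ consist of a collar of $\partial Q$ and the two ends of $L$. Embed $Q\cup A$ using $N\times\widehat K$ and $P$, with their framings. The form $\lambda$ vanishes on $A$, so $0$ is a real potential there.

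On $\C^m\setminus\Sigma$, consider the structure $(\C^m\setminus\Sigma)\times F_0$ formed with the primitive $\lambda$. Up to homotopy, the corresponding $\gamma^\theta$-structures are stable framings together with maps to $\C^m\setminus\Sigma$. This space is $m$-connected, so the data on $A$ extend over $L^+$, with the stable framing already chosen.

Apply Proposition \ref{prop:realize} to a compact piece of $L^+$. After shrinking $A$, we obtain a framed Lagrangian immersion $f:L\to\C^m$ with these properties:
\begin{itemize}
\item it extends the embedding of $Q\cup A$ and induces the given stable framing;
\item it maps $\Int L^+$ into $\C^m\setminus\Sigma$;
\item $f^*\lambda$ is exact on $L^+$.
\end{itemize}

Perturb $f$, keeping these properties, so that it has only finitely many transverse double points. Then insert copies of the immersions of Lemma \ref{lem:plug} at embedded points of $\Int L^+$ until $I(f)=0$. We keep the notation $L$ and $f$, and extend $h^\circ$ by zero over the insertions. By the lemma, the three properties and \eqref{eq:e} continue to hold.

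\subsubsection*{Step 3: removing the double points}
Replace $Q$ by $N\times\operatorname{cone}(\Lambda)$, with the vertex of the cone removed. We obtain a proper exact immersion $\widehat f$ in $X$. It satisfies the hypotheses of Theorem \ref{thm:EM}. The condition for $m=3$ holds because the complement of $P$ and of any compact set contains arbitrarily large balls. Let $\widehat f_t$ be the resulting regular homotopy to an embedding.

The moving part of this homotopy stays in a compact subset of $X$. For small $\eps$ it therefore avoids $N\times\overline{D(\eps r)}$. In this region, replace the cone by $N\times\eps K$. This turns $\widehat f_1$ into a connected embedded Lagrangian $H\subset\C^m$, equal to $P$ outside a compact set.

There is a compactly supported regular homotopy from $f$ to $H$: first shrink $K$ to $\eps K$, and then follow $\widehat f_t$. It carries the framing of $f$ to $H$.

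Since $\widehat f_1$ is exact, the potential $\eps^2h_K$ on $N\times\eps K$ extends over the rest of $H$ by a real primitive of $\lambda$. Subtracting $\kappa$ gives a potential $h$ for $\lambda_0$ with values in $\R/\eps^2a\Z$. It defines the same class in $H^1(H;\Z)$ as $h^\circ$. Hence $e(H,h)=0$ by \eqref{eq:e}.

Dilate $H$ so that $h$ takes values in $\R/\Z$. Subtract a constant so that $h=0$ on the end $P_0$. Let $b_0\in\R$ represent its value on the end $P_1$.

\subsubsection*{Step 4: varying $b$}
Choose a function $k$ on $H$ which equals $0$ on the end $P_0$ and $1$ on the end $P_1$. Then $dk$ has compact support. For $b$ near $b_0$, let $H_b$ be the graph of $(b_0-b)\,dk$ in a Weinstein neighborhood of $H$. It is embedded and isotopic to $H$ with compact support, so it inherits the framing. The pullback of $\lambda_0$ changes by $(b-b_0)\,dk$ plus the differential of a compactly supported function. This gives $h_b$, and (a) and (b) hold. \qed

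\section{Proof of the main theorem}\label{sec:proof}

\subsection{Resolving double points}

\begin{theorem}\label{thm:resolve}
Let $\theta$ be a structure with non-discrete period group on a symplectic manifold of dimension $2m\geq6$. Let $L$ be a compact $\theta$-Lagrangian whose self-intersections are finitely many transverse double points, away from $\partial L$. Then $L$ can be made into an embedded $\theta$-Lagrangian by changes inside arbitrarily small balls around its double points. These changes preserve connectedness. If $L$ is closed, they preserve its class in $\pi_m\Th(-\gamma^\theta)$.
\end{theorem}

\begin{proof}
Since $G_\theta$ is not discrete, the group $\Gamma=\{a\in\R:(0,a)\in G_\theta\}$ is dense in $\R$.

Around a double point, choose a Darboux ball $D(r)$ in which $L$ is $P$. Over this ball, the fibration $\theta$ is equivalent to $D(r)\times F\to D(r)\times\cT$. Each branch of $P$ is a disc, and $F$ is connected. The $\theta$-structures on a branch therefore form a transitive $\pi_1\cT$-set with stabilizer $G_\theta$. Likewise, the $F_0$-structures on a branch form a free transitive $\pi_1\cT$-set. Here $\Z$ changes the framing, and $\R$ adds constants to the potential.

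Fix a framing of $P_0$ and give $P_0$ the potential $0$. Since $F_0$ is contractible, there is a map $F_0\to F$ over $\cT$ taking these data to the given $\theta$-structure on $P_0$. By equivariance, it takes some framing of $P_1$, with some constant potential $\beta$, to the given $\theta$-structure on $P_1$. We may change $\beta$ by any element of $\Gamma$, keeping the framing.

For each positive $a\in\Gamma$, the map $F_0\to F$ factors through a map $F_a\to F$ over $\cT$, up to vertical homotopy. Indeed, $F_a$ is homotopy equivalent to a circle whose class $(0,a)$ in $\pi_1\cT$ lifts to $\pi_1F$.

Apply Theorem \ref{thm:model} to the framing of $P$ just chosen, obtaining $R$ and $J$. Choose $a\in\Gamma$ with $0<a<r^2/R^2$. Then use the density of $\Gamma$ to arrange that $\beta/a\in J$. Outside $D(\sqrt a\,R)$, the embedded Lagrangian $\sqrt a\,H_{\beta/a}$ agrees with $P$, together with its framing and its potential modulo $a$. The map $F_a\to F$ gives it a $\theta$-structure that matches the one on $L$ there. We may therefore insert it in place of $P$.

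For closed $L$, this replacement changes the bordism class by the image of $e(H_{\beta/a},h_{\beta/a})$ under the map
\[
\Omega_m^{\mathrm{fr}}(S^1)\longrightarrow\pi_m\Th(-\gamma^\theta)
\]
induced by $D(r)\times F_a\to B$. That element is zero. Repeat the construction at every double point.
\end{proof}

\subsection{Non-discrete period groups}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Represent the given element by a nonempty closed $\gamma^\theta$-manifold. Since $B$ is connected, we may take connected sums of its components without changing the class. Realize the resulting connected manifold by a $\theta$-Lagrangian immersion, using Proposition \ref{prop:realize}. Make its double points transverse, and apply Theorem \ref{thm:resolve} with $m=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Cobordant families have equal total classes. Conversely, suppose that the total classes agree, and let $V$ be a $\gamma^\theta$-bordism between the two families. Embed collars of $\partial V$ as in Definition \ref{def:cob}.

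Put $M'=(0,1)\times\R\times M$. The classifying space of $M'$ is homotopy equivalent to that of $M$. So the structure on $V$ lifts to one over $M'$ which agrees with that of the embedded collars. Apply Proposition \ref{prop:realize} in $M'$ to the complement of smaller collars. This gives an immersed $\theta$-cobordism that is embedded near $x=0,1$. Make its double points transverse, and apply Theorem \ref{thm:resolve} with $m=n+1\geq3$.
\end{proof}

\subsection{Discrete period groups}

The next lemma is a standard consequence of Gromov's argument \cite{Gro1}. It combines the index bound of Polterovich \cite{Pol2} with the energy bound of Chekanov \cite{Che2} and Oh \cite{Oh}. We recall why both bounds hold for a single loop.

\begin{lemma}\label{lem:disc}
Every nonempty closed embedded Lagrangian $L\subset D(r)\subset\C^n$ carries a loop $\beta$ with $3-n\leq\mu(\beta)\leq n+1$ and $0<\int_\beta\lambda_0\leq2\pi r^2$.
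\end{lemma}

\begin{proof}
We may assume that $L$ is connected. Put $E=2\pi r^2$, and choose a Hamiltonian of Hofer norm less than $E$ that displaces $L$. Choose a compatible almost complex structure, standard at infinity, for which all simple discs with boundary on $L$ are regular. Such discs have Maslov index at least $3-n$.

Consider the family of perturbed Cauchy--Riemann equations on the disc associated with this Hamiltonian \cite{Oh}. It depends on a parameter $\tau\geq0$ and is unperturbed at $\tau=0$. A solution in a class $\alpha\in\pi_2(\C^n,L)$ has energy at most $\omega(\alpha)+E$. For large $\tau$ there is no solution with $\omega(\alpha)\leq0$. After a small generic change of the Hamiltonian term, the parametrized moduli spaces over $\tau>0$ are manifolds of dimension $n+1+\mu(\alpha)$.

The boundary of the moduli space in class $0$ consists of the constant discs at $\tau=0$, and is a copy of $L$. If this moduli space were compact, evaluation at a boundary point of the disc would show that $[L]=0$ in $H_n(L;\Z/2)$. So bubbling occurs.

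There are no holomorphic spheres. The limit therefore consists of a solution in some class $\alpha$ and of nonconstant holomorphic discs of total class $-\alpha$. Since $\omega(\alpha)<0$, this solution has $\tau>0$. Its existence gives $\omega(-\alpha)\leq E$ and $\mu(-\alpha)\leq n+1$.

By Lazzarini's decomposition theorem \cite{Laz}, the class of a nonconstant holomorphic disc is a sum of classes of simple discs with positive integer multiplicities. So $-\alpha$ is such a sum. At least one of these simple discs has index at most $n+1$, and each has area in $(0,E]$. Take its boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Since $G_\theta$ is discrete, for small $r$ it has no element $(k,a)$ with $3-n\leq k\leq n+1$ and $0<a\leq2\pi r^2$. By \eqref{eq:periods} and Lemma \ref{lem:disc}, a Darboux ball $D(r)\subset M$ contains no nonempty closed embedded $\theta$-Lagrangian.

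A small Whitney sphere in $D(r)$ is exact and framed. It therefore has a $\theta$-structure, through a map $F_0\to F$ over $\cT$. Let $W\subset D(r)$ be a connected open neighborhood that retracts onto its image. The fundamental class of the sphere is nonzero in $H_n(W;\Z/2)$. Hence its class in $\pi_n\Th(-\gamma^\theta|_W)$ is nonzero.
\end{proof}

\section{Computations}\label{sec:comp}

\subsection{Framed Lagrangians}

\begin{proof}[Proof of Corollary \ref{cor:framed}]
For framings we have $B\simeq K(\R,1)$, the bundle $\gamma^\theta$ is trivial, and $G_\theta=0\oplus\R$. By Theorem \ref{thm:main}, the group is $\pi_n^s(K(\R,1)_+)$. The reduced integral homology of $K(\R,1)$ in degree $j>0$ is the rational vector space $\bigwedge^j_\Q\R$. So its reduced stable homotopy agrees with its reduced homology, and the formula follows.
\end{proof}

\subsection{Dimension four}

\begin{proof}[Proof of Theorem \ref{thm:low}(i)]
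Injectivity is Theorem \ref{thm:main}(ii). We determine the image.

Let $B$ be the structure space for orientations. Let $Z\to M$ be the principal fibration with fiber $S^1\times K(\R,1)$ classified by $(c_1,[\omega])$. The determinant of a Lagrangian plane and the tautological bundle define a map $B\to Z\times BSO$ with homotopy fiber $SU$. This map is $3$-connected. Hence
\[
\Glag(M)\cong\Omega_2^{SO}(Z)\cong H_2(Z;\Z).
\]
By the Serre spectral sequence, the image of $H_2(Z)\to H_2(M)$ is $A(M)$. Its kernel is the image of the second homology of the restriction of $Z$ to a $1$-skeleton of $M$. It suffices to show that this kernel is generated by embedded Lagrangian tori.

The fibration is trivial over a $1$-skeleton, which we may take to be a wedge of circles. So the kernel is generated by the images of the groups $H_2(Z|_\cN)$, where $\cN$ runs over small neighborhoods of embedded loops. We can take $\cN$ to be the symplectic product of a thin annulus and a small disc. Then $Z|_\cN$ is aspherical, and
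\[
H_2(Z|_\cN)={\textstyle\bigwedge^2}(\Z\nu\oplus\Z\oplus\R),
\]
where $\nu$ is the canonical lift of the core circle.

A small circle of area $a$ in either factor lifts to the class $u_a=(1,a)\in\Z\oplus\R$. Embedded product tori in $\cN$ thus represent $\nu\wedge u_b$ and $u_a\wedge u_b$, for all small $a,b>0$. The elements $u_a$ generate $\Z\oplus\R$, so these tori generate $H_2(Z|_\cN)$. This proves exactness.

In the monotone blow-up of $\C P^2$, the group $A(M)$ is generated by $H-3E$, where $H$ is the class of a line and $E$ is the exceptional class. This generator has square $-8$. A connected closed embedded oriented Lagrangian surface has $[L]^2=-\chi(L)\geq-2$. So its class is zero, and $A^{\mathrm{emb}}(M)=0$.
\end{proof}

\subsection{Dimension two}

\begin{proof}[Proof of Theorem \ref{thm:low}(ii)]
Let $C_a\subset\C$ be a counterclockwise circle of area $a$. By \cite{Arn}, the rotation number and the area identify $\Glag(\C)$ with $\Z\oplus\R$. So $[C_1]+[C_3]=2[C_2]$ in that group.

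Let $V$ be a component of an embedded oriented cobordism in $\C\times M$, with $M=\C$. Translate it slightly in the direction $\partial_y$ of the first factor. The normal bundle of $V$ is isomorphic to its tangent bundle, and along the boundary $\partial_y$ corresponds to $\partial_x$. So the intersection number of $V$ with this translate is $\pm\chi(V)$.

The translate can now be moved to infinity in the direction of $M$, and the two boundaries never meet during this motion. Hence $\chi(V)=0$. Every component with boundary is therefore an annulus. By Stokes' theorem, its two ends enclose the same area, and their orientations are compatible. For each $a>0$, the signed number of circles of area $a$ is thus a homomorphism $\Gemb(\C)\to\Z$. Taking $a=1$ shows that $[C_1]+[C_3]\neq2[C_2]$ in $\Gemb(\C)$.
\end{proof}

\begin{thebibliography}{EEMS13}

\bibitem[Arn80]{Arn} V.~I. Arnol'd, Lagrange and Legendre cobordisms I, \emph{Funktsional. Anal. i Prilozhen.} 14 (1980), no.~3, 1--13.

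\bibitem[Aud87]{Aud} M. Audin, \emph{Cobordismes d'immersions lagrangiennes et legendriennes}, Hermann, 1987.

\bibitem[ALP94]{ALP} M. Audin, F. Lalonde and L. Polterovich, Symplectic rigidity: Lagrangian submanifolds, in \emph{Holomorphic curves in symplectic geometry}, Birkh\"auser, 1994.

\bibitem[BC13]{BC} P. Biran and O. Cornea, Lagrangian cobordism I, \emph{J. Amer. Math. Soc.} 26 (2013), 295--340.

\bibitem[Che97]{Che1} Yu. Chekanov, Lagrangian embeddings and Lagrangian cobordism, in \emph{Topics in singularity theory}, Amer. Math. Soc. Transl. Ser.~2, 180 (1997), 13--23.

\bibitem[Che98]{Che2} Yu. Chekanov, Lagrangian intersections, symplectic energy, and areas of holomorphic curves, \emph{Duke Math. J.} 95 (1998), 213--226.

\bibitem[CE12]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc., 2012.

\bibitem[EEMS13]{EEMS} T. Ekholm, Y. Eliashberg, E. Murphy and I. Smith, Constructing exact Lagrangian immersions with few double points, \emph{Geom. Funct. Anal.} 23 (2013), 1772--1803.

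\bibitem[Eli84]{Eli} Y. Eliashberg, Cobordisme des solutions de relations diff\'erentielles, in \emph{South Rhone seminar on geometry I}, Hermann, 1984, 17--31.

\bibitem[EM13]{EM} Y. Eliashberg and E. Murphy, Lagrangian caps, \emph{Geom. Funct. Anal.} 23 (2013), 1483--1514.

\bibitem[Gir90]{Gir} E. Giroux, Formes g\'en\'eratrices d'immersions lagrangiennes dans un espace cotangent, in Lecture Notes in Math. 1416, Springer, 1990.

\bibitem[Gro85]{Gro1} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, \emph{Invent. Math.} 82 (1985), 307--347.

\bibitem[Gro86]{Gro2} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[HP06]{HP} M. Haskins and T. Pacini, Obstructions to special Lagrangian desingularizations and the Lagrangian prescribed boundary problem, \emph{Geom. Topol.} 10 (2006), 1453--1521.

\bibitem[LS91]{LS} F. Lalonde and J.-C. Sikorav, Sous-vari\'et\'es lagrangiennes et lagrangiennes exactes des fibr\'es cotangents, \emph{Comment. Math. Helv.} 66 (1991), 18--33.

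\bibitem[Las63]{Las} R. Lashof, Poincar\'e duality and cobordism, \emph{Trans. Amer. Math. Soc.} 109 (1963), 257--277.

\bibitem[Laz11]{Laz} L. Lazzarini, Relative frames on $J$-holomorphic curves, \emph{J. Fixed Point Theory Appl.} 9 (2011), 213--256.

\bibitem[Lee76]{Lee} J.~A. Lees, On the classification of Lagrange immersions, \emph{Duke Math. J.} 43 (1976), 217--224.

\bibitem[LS26]{LSh} Y. Lekili and N. Sheridan, Rigidity, flexibility, and a sign error, arXiv:2610.30976.

\bibitem[Mur12]{Mur} E. Murphy, Loose Legendrian embeddings in high dimensional contact manifolds, arXiv:1201.2245.

\bibitem[Oh97]{Oh} Y.-G. Oh, Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings, \emph{Math. Res. Lett.} 4 (1997), 895--905.

\bibitem[Pol91a]{Pol1} L. Polterovich, The surgery of Lagrange submanifolds, \emph{Geom. Funct. Anal.} 1 (1991), 198--210.

\bibitem[Pol91b]{Pol2} L. Polterovich, Monotone Lagrange submanifolds of linear spaces and the Maslov class in cotangent bundles, \emph{Math. Z.} 207 (1991), 217--222.

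\bibitem[RF24]{RF} D. Rathel-Fournier, On cobordism groups of Lagrangian immersions, arXiv:2409.14651.

\end{thebibliography}

\end{document}
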